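\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mi}{M^{\circ}}
\newcommand{\g}{\gamma}
\newcommand{\PD}{\partial}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Id}{\operatorname{Id}}

\title[Tensor ray transform with conjugate points]{The tensor ray transform on surfaces with conjugate points: a short computation of the normal operator}
\author{Claude}
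\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holman and Krishnan found the principal symbols of the pseudodifferential and Fourier integral parts of the normal operator for the ray transform of symmetric $m$-tensor fields on a surface with conjugate points. We give a short proof of their result. The partial Fourier transform of the Schwartz kernel is an oscillatory integral in two variables, time and angle, whose Hessian is non-degenerate because Jacobi fields have simple zeros. One application of stationary phase then gives the decomposition of the normal operator, the canonical relations and all the principal symbols, without composing Fourier integral operators. We also derive the parametrix on solenoidal tensor fields and the cancellation of singularities.
\end{abstract}

\maketitle

\section{Introduction}

The boundary rigidity problem asks whether the distances between boundary points of a compact Riemannian manifold $(M,g)$ determine $g$, up to diffeomorphisms that fix the boundary. Michel \cite{Michel} conjectured that they do for simple metrics, and Pestov and Uhlmann \cite{PU} proved this for surfaces. The linearized problem is to recover a symmetric $2$-tensor field from its integrals along geodesics. These integrals make sense in every rank $m$ and define the ray transform $I_m$. Since $I_m$ annihilates potential fields, only the solenoidal part of a field can be recovered, and on simple surfaces it is indeed determined \cite{PSU}. The books \cite{Sh,PSUbook} describe the subject.

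On a simple manifold the normal operator $I_m^*I_m$ is a pseudodifferential operator ($\Psi$DO) that detects every singularity of the solenoidal part \cite{SU04,SSU}. Conjugate points add Fourier integral operators (FIOs) to it. For $m=0$, Stefanov and Uhlmann \cite{SU12} found the FIO and its symbol at a fold caustic. Monard, Stefanov and Uhlmann \cite{MSU} treated $I_0$ itself as an FIO and showed that on a surface singularities can cancel at conjugate points of any type; see also \cite{HMS}. Holman and Uhlmann \cite{HU} decomposed $I_0^*I_0$ in all dimensions, for non-singular conjugate pairs, by the clean composition calculus. Chihara \cite{Chi} extended this to double fibration transforms.

Tensor fields on surfaces were treated by Holman and Krishnan \cite{HK}. They compute the principal symbol of each part of the normal operator, and deduce a parametrix and a cancellation theorem. Their proof takes the decomposition from the arguments of \cite{HU}, and then applies stationary phase in four variables, once on the diagonal and once at conjugate pairs. Each application requires the determinant and the signature of a $4\times4$ Hessian.

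Our purpose is to prove these results more simply. We write the kernel in geodesic polar coordinates $(t,\theta)$ about one of its arguments and take the Fourier transform in the other. The phase is $\xi\cdot\g_\theta(t)$, and at the centre of a normal chart its Hessian is
\[
\pm|\xi|\begin{pmatrix}0&\dot b\\ \dot b&*\end{pmatrix},
\]
where $b$ is a scalar Jacobi field vanishing at times $0$ and $t$. As $\dot b\ne0$, the determinant and signature can be read off, whatever the type of the conjugate point. The diagonal is the case $t=0$. The same computation proves the decomposition, so \cite{HU} is not needed, and geodesics may intersect themselves. We allow any smooth positive measure on the space of geodesics. One choice gives the formulas of \cite{HK}, with a locally constant sign explained in Remark \ref{rem:HK}. As in \cite{HK}, all singularities and conjugate points are interior.

Several ingredients are known. Stationary phase in time and direction is an established way to treat the diagonal \cite{SUV,Vasy,CL}; the observation here is that on a surface it works equally well at every conjugate pair. The Wronskian argument identifying the canonical relation is in \cite{SU12}. Lemma \ref{lem:FIO} is a tensor version of the description of $I_0$ in \cite{MSU}, which rests on the double fibration viewpoint \cite{GS}. The operator $C$ of Section \ref{sec:cancel} is that of \cite{HK}, who follow \cite{Cha}. We prove what we use from these papers.

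Section \ref{sec:prelim} fixes notation and states the textbook facts that we quote. The symbols are computed in Section \ref{sec:symbols}. Section \ref{sec:cancel} contains the parametrix and the cancellation of singularities.

\section{Preliminaries}\label{sec:prelim}

\subsection{The ray transform and solenoidal tensor fields}\label{sec:ray}

Throughout, $(M,g)$ is a compact oriented non-trapping surface with strictly convex boundary, interior $\Mi$ and outer unit normal $\nu$. Let $\pi:SM\to M$ be the unit circle bundle and $\PD_+SM$ the set of strictly outward unit vectors at the boundary. The maximal geodesic with initial velocity $v$ is $\g_v:[\tau_-(v),\tau_+(v)]\to M$. The functions $\tau_\pm$ are bounded, and smooth on $S\Mi$. The exit map
\[
F:S\Mi\to\PD_+SM,\qquad F(v)=\dot\g_v(\tau_+(v)),
\]
is a submersion whose fibres are the orbits of the geodesic flow \cite{Sh,PSUbook}. We identify vectors and covectors by the metric and write $\perp$ for rotation by $\pi/2$. We put $\xi_0^\perp=\xi^\perp/|\xi|$ and $v^m=v\otimes\dots\otimes v$.

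Our tensor fields are symmetric and belong to $\Fc=\mathcal E'(\Mi)+C^\infty(M)$, the space of distributions that are smooth near $\PD M$. The ray transform and the backprojection are
\[
I_mf(w)=\int_{\tau_-(w)}^0\langle f,\dot\g_w(t)^m\rangle\,\D t,
\qquad
I_m^*h(x)=\int_{S_xM}h(F(v))\,v^m\,\D v .
\]
By Santal\'o's formula they are adjoint for the measure $\D\mu=\langle w,\nu\rangle\,\D z\,\D\theta$ on $\PD_+SM$, where $z$ is arc length and $\theta$ is angle. Fix a positive $\rho\in C^\infty(\PD_+SM)$ and set
\begin{equation}\label{eq:N}
\Nc_m=I_m^*\rho I_m,\qquad r(v)=\rho(F(v))+\rho(F(-v)).
\end{equation}
Thus $\Nc_m$ is the normal operator for the measure $\rho\,\D\mu$. The function $r$ is even and constant along geodesics.

We write $\equiv$ for equality modulo fields, or Schwartz kernels, that are smooth in the interior. Parametrices and other auxiliary $\Psi$DOs are properly supported in $\Mi$.

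Let $d$ be the symmetrized covariant derivative and $\delta=-d^*$ the divergence. The fundamental theorem of calculus gives $I_mdu=0$ when $u|_{\PD M}=0$, and by duality $\delta I_m^*=0$. The symbol of $d$ is injective, so $\delta d$ is elliptic. Let $Q$ be a parametrix for it and put
\[
P=\Id-dQ\delta,\qquad\text{so that}\qquad \delta P\equiv0,\quad Pd\equiv0 .
\]
(For $m=0$, terms containing $d$ or $\delta$ are omitted.) The principal symbol of $P$ is the orthogonal projection onto the tensors whose contraction $\iota_\xi$ with $\xi$ vanishes. Taking components in the basis $\xi/|\xi|,\,\xi_0^\perp$ shows that
\begin{equation}\label{eq:line}
\ker\iota_\xi=\mathbb C\,(\xi_0^\perp)^m .
\end{equation}

The solenoidal part of $f\in\Fc$ is $\pi_Sf=f-du$, where $\delta du=\delta f$ and $u|_{\PD M}=0$. For every smooth right-hand side this Dirichlet problem has a unique solution, which is smooth on $M$ \cite[\S3.3]{Sh}. For $f\in\mathcal E'(\Mi)$, the solution is $Q\delta f$ plus such a smooth solution. Hence
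\begin{equation}\label{eq:piS}
\pi_Sf\equiv Pf,\qquad I_m\pi_Sf=I_mf\qquad(f\in\Fc).
\end{equation}

\subsection{Fourier integral operators and their symbols}\label{sec:FIO}

We say that $u\in H^s$ at a covector $p$ if $u$ is the sum of an $H^s$ field and a field whose wavefront set omits $p$. For an open cone $V$, the notation $u\in H^s(V)$ means that this holds at each $p\in V$. Besides the $\Psi$DO calculus, we use two standard facts.

\smallskip
\noindent\textbf{(F1)} \emph{Stationary phase} (\cite[\S7.7]{H1}, \cite[\S1.1]{So}). Let $\phi(z,y,\xi)$ be smooth, real and homogeneous of degree one in $\xi$, where $z$ is two-dimensional. Let $q(z,y)$ be smooth and supported in a fixed compact set of $z$. Suppose that $\det\phi''_{zz}<0$ at the $z$-critical points in the support of $q$, so that the signature is zero. Locally in $(y,\xi/|\xi|)$ these points lie on finitely many smooth branches. Modulo a symbol of order $-\infty$, the integral $\int e^{-\I\phi}q\,\D z$ is a sum of one term $e^{-\I S}a$ for each branch. Here $S(y,\xi)$ is the critical value, and $a$ is a classical symbol of order $-1$ with leading part $2\pi|\det\phi''_{zz}|^{-1/2}q$, evaluated on the branch.

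\smallskip
\noindent\textbf{(F2)} \emph{Elliptic FIOs} (\cite[\S\S25.2--25.3]{H4}). An FIO $B$ of order $\ell$ with canonical relation $\Cc$ satisfies $\WF(Bh)\subset\Cc\circ\WF(h)$. Suppose that $\Cc$ relates $p$ only to $p'$, that it is the graph of a diffeomorphism near $(p,p')$, and that the principal symbol is injective there. Then $h\in H^s$ at $p'$ if and only if $Bh\in H^{s-\ell}$ at $p$.

\smallskip
The kernels in Section \ref{sec:symbols} have the local form
\begin{equation}\label{eq:model}
(2\pi)^{-2}\int e^{\I(x\cdot\xi-S(y,\xi))}a(y,\xi)\,\D\xi,\qquad \PD_yS\neq0 .
\end{equation}
Such a phase is automatically non-degenerate. By definition, \eqref{eq:model} is the kernel of an FIO of the same order as $a$, with canonical relation $\{(\PD_\xi S,\xi;y,\PD_yS)\}$. Its principal symbol is the leading part of $a\,|\D y\,\D\xi|^{1/2}$, the Maslov bundle being trivialized by this phase. At a point $(x_0,\xi;y_0,\eta)$ we always evaluate the symbol in normal coordinates centred at $x_0$ and $y_0$, where the volume factors equal one. If $S=y\cdot\xi$, the operator is a $\Psi$DO and we drop the half-density.

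The convention of \cite[Definition 4.1.1]{D}, as used in \cite{HK}, multiplies this symbol by $-2\pi\I$. To see this, recall that there the localized kernel is paired with $e^{-\I\psi}$, where $\psi=x\cdot\xi-y\cdot\eta+c|\xi||y|^2/2$ and $c$ is large. The matrix $H=S''_{yy}+c|\xi|\Id$ is then positive. Fourier inversion in $x$ and stationary phase in $y$ give the leading term $-2\pi\I(\det H)^{-1/2}a$. This is multiplied by the half-density obtained by projecting the Lagrangian to the fibre along the graph of $\D\psi$, which is $(\det H)^{1/2}|\D y\,\D\xi|^{1/2}$.

\subsection{Conjugate pairs and the ray transform as an FIO}\label{sec:conj}

On $\Omega=\{(v,t):v\in S\Mi,\ \tau_-(v)<t<\tau_+(v)\}$ define $b(v,t)$ by
\begin{equation}\label{eq:Jacobi}
\ddot b+K_g(\g_v(t))\,b=0,\qquad b(v,0)=0,\quad\dot b(v,0)=1,
\end{equation}
where $K_g$ is the Gauss curvature. Let $Z_0=\{t=0\}$. For $k\geq1$, let $Z_k$ consist of the $(v,t)$ for which $t$ is the $k$-th positive or the $k$-th negative zero of $b(v,\cdot)$. These zeros are simple. Hence the $Z_k$ are disjoint closed hypersurfaces of $\Omega$, locally graphs over $S\Mi$, and $\dot b$ has sign $(-1)^k$ on $Z_k$. By Sturm comparison, only finitely many $Z_k$ are non-empty.

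Let $\Cc_k$ be the set of points $(x,\xi;y,\eta)$ given by
\begin{equation}\label{eq:Ck}
x=\g_v(t),\quad \xi=\lambda\,\dot b(v,t)\,\dot\g_v(t)^\perp,\quad y=\pi(v),\quad\eta=\lambda v^\perp,
\qquad (v,t)\in Z_k,\ \lambda\ne0 .
\end{equation}
Here $\eta$ and $\xi$ are the covariant derivatives of the Jacobi field $J=\lambda b\dot\g_v^\perp$ at its zeros $0$ and $t$. Thus $\Cc_0$ is the diagonal, and $\Cc_J=\bigcup_{k\ge1}\Cc_k$ is the relation of conjugate pairs in \cite{HK}.

\begin{lemma}\label{lem:geom}
In \eqref{eq:Ck}:
\begin{enumerate}
\item[(a)] the points $x,y$ and the lines $\Rb\xi,\Rb\eta$ determine $(v,t)$ up to replacement by $(-v,-t)$;
\item[(b)] $\xi(Y(t))=\eta(Y(0))$ for every Jacobi field $Y$ along $\g_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The line $\Rb\eta$ determines $\pm v$. Two admissible times $t<t'$ for the same $v$ would give $\dot\g_v(t')=\pm\dot\g_v(t)$ in $SM$. With the plus sign $\g_v$ is periodic, hence trapped. With the minus sign $\g_v(t+s)=\g_v(t'-s)$, so the velocity vanishes at the midpoint. Both are impossible.

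(b) The Wronskian $\langle D_tJ,Y\rangle-\langle J,D_tY\rangle$ is constant.
\end{proof}

If $x$ and $y$ stay in a compact subset of $\Mi$, then $(v,t)$ stays in a compact subset of $\Omega$. Together with (a), this shows that the $\Cc_k$ are disjoint closed submanifolds, with local coordinates $(y,\eta)$. It also shows that the image of $\Cc_J$ in $S^*\Mi\times S^*\Mi$ is closed and misses the diagonal.

The rest of this subsection is used only in Section \ref{sec:cancel}. Let $v\in S_x\Mi$ and let $\xi\in T_x^*M\setminus0$ satisfy $\xi(v)=0$. Then $D\pi|_v^t\,\xi$ annihilates the geodesic vector field, which spans $\ker DF$. We can therefore define $\kappa(v,\xi)\in T^*_{F(v)}\PD_+SM\setminus 0$ by
\[
DF|_v^t\,\kappa(v,\xi)=D\pi|_v^t\,\xi .
\]
Since $F$ is invariant under the geodesic flow, Lemma \ref{lem:geom}(b) says that in \eqref{eq:Ck}
\begin{equation}\label{eq:same}
\kappa(\pm\dot\g_v(t),\xi)=\kappa(\pm v,\eta).
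\end{equation}

\begin{lemma}\label{lem:FIO}
The map $\kappa$ is a local diffeomorphism. For $f\in\Fc$ we have $\WF(I_mf)\subset\{\kappa(\pm\xi_0^\perp,\xi):\xi\in\WF(f)\}$, and
\[
I_mf\in H^s\text{ at }\kappa(v,\xi)\quad\Longleftrightarrow\quad\Nc_mf\in H^{s+1/2}\text{ at }\xi .
\]
\end{lemma}

\begin{proof}
For $\alpha\in C^\infty(S\Mi)$ put $B_\alpha h(x)=\int_{S_xM}\alpha(v)h(F(v))v^m\,\D v$. Its kernel is the push-forward of a smooth density by $(\pi,F):S\Mi\to\Mi\times\PD_+SM$. This map is an immersion of codimension one, because the geodesic vector field is not vertical. So the kernel is a locally finite sum of smooth multiples of delta functions of hypersurfaces. Each term is an FIO of order $-1/2$ whose symbol is a non-zero multiple of $\alpha(v)v^m$.

A covector $(\xi,-\zeta)$ is conormal to the hypersurface at $v$ exactly when $D\pi|_v^t\,\xi=DF|_v^t\,\zeta$, that is, when $v=\pm\xi_0^\perp$ and $\zeta=\kappa(v,\xi)$. The graph of each branch of $\kappa$ is thus a canonical relation. Hence the branch is symplectic, and so a local diffeomorphism. The wavefront inclusion follows because $I_m$ is the transpose of $B_1$.

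Now let $h=I_mf$ and fix $v_0$ with $\xi(v_0)=0$. Choose $\alpha$ equal to $r$ near $v_0$ and supported close to $v_0$. Then $\alpha'(v)=r(v)-\alpha(v)-\alpha(-v)$ vanishes near $\pm v_0$. Since $h(F(v))v^m$ is even in $v$,
\[
\Nc_mf=\tfrac12B_rh=B_\alpha h+\tfrac12B_{\alpha'}h .
\]
The last term is smooth at $\xi$, and (F2) applies to $B_\alpha$ with $p=\xi$ and $p'=\kappa(v_0,\xi)$.
\end{proof}

\section{Principal symbols of the components of the normal operator}\label{sec:symbols}

Since $\Nc_m$ is symmetric, for test fields $f$ and $u$ we have
\begin{equation}\label{eq:kernel}
\int_M\langle\Nc_mf,u\rangle\,\D V_g
=\int_M\int_{S_yM}\int_{\tau_-(v)}^{\tau_+(v)}
\rho(F(v))\,\langle u,\dot\g_v(t)^m\rangle\,\langle f,v^m\rangle\,\D t\,\D v\,\D V_g(y).
\end{equation}
Take a finite smooth partition of unity $1=\sum_{k\ge0}\beta_k$ on $\Omega$ with $\beta_k=1$ near $Z_k$. Let $A_{m,k}$ be the operator obtained by inserting $\beta_k(v,t)$ in \eqref{eq:kernel}, and write $\Psi_m=A_{m,0}$. Then
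\begin{equation}\label{eq:decomp}
\Nc_m=\Psi_m+\sum_{k\ge1}A_{m,k}.
\end{equation}

\begin{theorem}\label{thm:PDO}
The operator $\Psi_m$ is a classical $\Psi$DO of order $-1$ on $\Mi$, with principal symbol
\begin{equation}\label{eq:symPDO}
\sigma_m(x,\xi)=\frac{2\pi\,r(\xi_0^\perp)}{|\xi|}\,(\xi_0^\perp)^m\otimes(\xi_0^\perp)^m .
\end{equation}
It is elliptic on solenoidal tensors: if $\iota_\xi f=0$ and $\sigma_m(x,\xi)f=0$, then $f=0$.
\end{theorem}

\begin{theorem}\label{thm:FIO}
Each $A_{m,k}$ is an FIO of order $-1$ with canonical relation $\Cc_k$. Its principal symbol at the point \eqref{eq:Ck} is
\begin{equation}\label{eq:symFIO}
\sigma_{m,k}(x,\xi;y,\eta)=(-1)^{km}\,\frac{2\pi\,r(\xi_0^\perp)}{|\xi|\,|\dot b(v,t)|}\,
(\xi_0^\perp)^m\otimes(\eta_0^\perp)^m\,|\D y\,\D\xi|^{1/2},
\end{equation}
where $|\dot b(v,t)|=|\xi|/|\eta|$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:PDO} and \ref{thm:FIO}]
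Fix $k\ge0$ and $x_0,y_0\in\Mi$. Use normal coordinates $x$ and $y$ centred at these points, the same ones if $x_0=y_0$. For $y$ near $y_0$ write $v=v(y,\theta)\in S_yM$, where $\theta$ is the angle in an oriented orthonormal frame. Let $\chi$ be a cutoff in the first chart, equal to $1$ near $x_0$, and let $K$ be the kernel of $A_{m,k}$. Taking the components of $u$ to be multiples of $\chi(x)e^{-\I x\cdot\xi}$ in \eqref{eq:kernel}, we see that the Fourier transform in $x$ of $\chi(x)\sqrt{\det g(x)}\,K(x,y)$ is
\begin{equation}\label{eq:osc}
\iint e^{-\I\phi}q\,\D t\,\D\theta,\qquad
\phi=\xi\cdot\g_v(t),\qquad
q=\chi(\g_v(t))\,\beta_k(v,t)\,\rho(F(v))\,\dot\g_v(t)^m\otimes v^m .
\end{equation}
On the support of $q$, the pair $(v,t)$ stays in a compact subset of $\Omega$.

\smallskip
\emph{Critical points.} The Jacobi field $\PD_\theta\g_v$ equals $b\dot\g_v^\perp$, so
\[
\phi_t=\xi(\dot\g_v),\qquad\phi_\theta=b\,\xi(\dot\g_v^\perp).
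\]
If $\phi_t=0$, then $\xi(\dot\g_v^\perp)=\pm|\xi|\neq0$. Hence the critical points in the support of $q$ are given by $\xi(\dot\g_v(t))=0$ and $(v,t)\in Z_k$. Each of them defines a point $(x,\xi;y,\eta)\in\Cc_k$ through \eqref{eq:Ck}.

\smallskip
\emph{The Hessian.} The Christoffel symbols vanish at $x=0$. At a critical point, therefore,
\[
\phi_{tt}=-\xi_l\Gamma^l_{ij}(x)\dot\g_v^i\dot\g_v^j=O(|x||\xi|),\qquad
\phi_{t\theta}=\pm\dot b\,|\xi|,\qquad
\phi_{\theta\theta}=O(|\xi|),
\]
and so
\begin{equation}\label{eq:det}
\det\phi''=-\big(\dot b^{\,2}+O(|x|)\big)|\xi|^2 .
\end{equation}
On compact subsets of $Z_k$ the function $|\dot b|$ has a positive lower bound. Thus \eqref{eq:det} is negative at all critical points in the support of $q$, once the support of $\chi$ is small. Apply (F1), with a conic partition of unity in $\xi$, and invert the Fourier transform. Near $(x_0,y_0)$, the kernel $\sqrt{\det g(x)}\,K$ is then a smooth kernel plus finitely many terms \eqref{eq:model} with amplitudes of order $-1$.

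\smallskip
\emph{The canonical relation.} Since $S$ is a critical value of $\phi$, its first derivatives are those of $\phi$ at fixed $(t,\theta)$. Lemma \ref{lem:geom}(b), applied to the Jacobi field $Y=\PD_{y^j}\g_v$, gives
\[
\PD_\xi S=\g_v(t)=x,\qquad\PD_{y^j}S=\xi(Y(t))=\eta(Y(0))=\eta_j .
\]
Every term therefore has its canonical relation in $\Cc_k$. As $x_0$ and $y_0$ were arbitrary, $A_{m,k}$ is an FIO of order $-1$ associated with $\Cc_k$.

\smallskip
\emph{The symbol.} Take a point of $\Cc_k$ over $(x_0,y_0)$. By Lemma \ref{lem:geom}(a), exactly two branches pass through it, and they are exchanged by $(v,t)\mapsto(-v,-t)$. This map preserves $\phi$, $\dot b$ and $\dot\g_v(t)^m\otimes v^m$. So the two branches have the same $S$, and their weights $\rho(F(\pm v))$ add up to $r(v)$. By (F1) and \eqref{eq:det} at $x=0$, the total leading amplitude is
\[
\frac{2\pi\,r(v)}{|\xi|\,|\dot b(v,t)|}\;\dot\g_v(t)^m\otimes v^m .
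\]
By \eqref{eq:Ck} we have $\eta_0^\perp=\epsilon v$ and $\xi_0^\perp=(-1)^k\epsilon\,\dot\g_v(t)$, where $\epsilon=-\operatorname{sgn}\lambda$. This proves \eqref{eq:symFIO}.

For $k=0$ we have $t=0$, $S=y\cdot\xi$ and $\dot b=1$. Hence $\Psi_m$ is a $\Psi$DO with symbol \eqref{eq:symPDO}. That symbol is a positive multiple of the orthogonal projection onto the line \eqref{eq:line}, which proves the ellipticity.
\end{proof}

\begin{remark}\label{rem:HK}
We translate these formulas into the notation of \cite{HK}. For Santal\'o's measure, $\rho=1$ and $r=2$. The boundary factors in \cite{HK} belong to the measure $\D z\,\D\theta$, that is, to $\rho(w)=\langle w,\nu\rangle^{-1}$. In that case $-r=\langle w_0,\nu\rangle^{-1}+\langle w_1,\nu\rangle^{-1}$, where $w_0$ and $w_1$ are the inward unit tangents at the two ends of the geodesic.

Consider the solution of the scalar Jacobi equation with value $1$ and derivative $0$ at $x$, and let $\mathfrak f$ be its value at $y$. This number does not depend on the direction of travel, and it is written $f(t_0,s_0)$ and $f(t_1,s_1)$ in \cite{HK}. The Wronskian with $b$ gives $\mathfrak f=\dot b(v,t)=(-1)^k|\dot b(v,t)|$. With the factor $-2\pi\I$ of Section \ref{sec:FIO}, formula \eqref{eq:symFIO} becomes
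\[
(-1)^{k(m+1)}\,\frac{(2\pi)^2\,\I\,(\xi_0^\perp)^m\otimes(\eta_0^\perp)^m}{|\xi|}
\left(\frac1{\langle w_0,\nu\rangle\,\mathfrak f}+\frac1{\langle w_1,\nu\rangle\,\mathfrak f}\right)|\D y\,\D\xi|^{1/2}.
\]
For $k=0$ this is \cite[Theorem 3.1]{HK}. For $k\ge1$ it is \cite[Theorem 3.3]{HK} on each connected component of $\Cc_k$, with $\eta_0^\perp$ read as a unit vector, except that the first sign is absent there. This sign is constant on $\Cc_k$, so it can be absorbed in the trivialization of the Maslov bundle. In our trivialization it is needed. For example, near half a great circle of the round sphere, $A_{0,1}$ is microlocally $\Psi_0$ composed with the antipodal map. Their symbols have the same sign, although $\mathfrak f=-1$.
\end{remark}

\section{A parametrix and cancellation of singularities}\label{sec:cancel}

Choose a properly supported $\Psi\equiv\Psi_m$ and put $A=\Nc_m-\Psi$. By Theorem \ref{thm:FIO}, $\WF(Af)\subset\Cc_J\circ\WF(f)$ for $f\in\Fc$. Let $\Lambda$ be a symmetric elliptic $\Psi$DO of order $-3$ with scalar principal symbol, and set
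\[
C=\Psi+d\Lambda\delta .
\]

\begin{lemma}\label{lem:para}
The operator $C$ is elliptic of order $-1$. Any parametrix $T$ of $C$ satisfies $T\Psi\equiv\Psi T\equiv P$, and hence
\begin{equation}\label{eq:para}
T\Nc_mf\equiv\pi_Sf+TAf\qquad(f\in\Fc).
\end{equation}
Moreover, $T^*\equiv T$ and $TP\equiv PT$.
\end{lemma}

\begin{proof}
The symbol of $\Psi$ is a positive multiple of the projection onto $\ker\iota_\xi$. The symbol of $d\Lambda\delta$ is a non-zero multiple of $\iota_\xi^*\iota_\xi$, which vanishes on that line and is invertible on its orthogonal complement. So $C$ is elliptic.

The identity $\Nc_md=0$ on test fields reads $\Psi d=-Ad$. The wavefront relations of the two sides lie in the disjoint sets $\Cc_0$ and $\Cc_J$, so $\Psi d\equiv0$. In the same way, $\delta\Nc_m=0$ gives $\delta\Psi\equiv0$, and $\Nc_m^*=\Nc_m$ gives $\Psi^*\equiv\Psi$. It follows that $CP\equiv\Psi\equiv PC$, and applying $T$ gives $T\Psi\equiv P\equiv\Psi T$. With \eqref{eq:piS} this proves \eqref{eq:para}. Finally, $C^*\equiv C$ gives $T^*\equiv T$, and $TP\equiv T\Psi T\equiv PT$.
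\end{proof}

Now let $x_0,y_0\in\Mi$ be conjugate along a geodesic $\g_0$, whose velocities at these points are $v_1$ and $v_2$. Let $(p_1,p_2)\in\Cc_J$ be a corresponding pair of covectors. Write $\kappa_i$ for the branch of $\kappa$ near $(v_i,p_i)$, regarded as a function of the covector. By \eqref{eq:same}, $\kappa_1(p_1)=\kappa_2(p_2)$.

\begin{theorem}\label{thm:cancel}
Let $\Vc$ be a sufficiently small conic neighbourhood of $\kappa_1(p_1)$, and let $V_i=\kappa_i^{-1}(\Vc)$ be the corresponding neighbourhoods of $p_i$. Suppose that $f_i\in\Fc$ and $\WF(f_i)\subset V_i$ for $i=1,2$. Then, for every $s\in\Rb$,
\[
I_m(f_1+f_2)\in H^s(\Vc)\quad\Longleftrightarrow\quad\pi_Sf_1+TAf_2\in H^{s-1/2}(V_1).
\]
The same holds with the indices $1$ and $2$ exchanged.
\end{theorem}

\begin{proof}
Put $f=f_1+f_2$. By Lemma \ref{lem:FIO}, the left side is equivalent to $\Nc_mf\in H^{s+1/2}(V_1)$. Since $T$ is elliptic of order $1$, by \eqref{eq:para} this is equivalent to $\pi_Sf+TAf\in H^{s-1/2}(V_1)$.

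The image of $\Cc_J$ in $S^*\Mi\times S^*\Mi$ is closed and misses the diagonal. For small $\Vc$ we therefore have $V_1\cap V_2=\emptyset$ and $(V_i\times V_i)\cap\Cc_J=\emptyset$. So $\pi_Sf_2$ and $TAf_1$ are smooth in $V_1$ and can be dropped. The argument is symmetric in the two indices.
\end{proof}

\begin{corollary}\label{cor:cancel}
If some geodesic has a pair of conjugate points in $\Mi$, then there is a solenoidal $f\in\Fc$ with $\WF(f)\ne\emptyset$ and $I_mf\in C^\infty(\PD_+SM)$.
\end{corollary}

\begin{proof}
Take a scalar $u\in\mathcal E'(\Mi)$ with $\WF(u)=\Rb_+p_2$ \cite[Theorem 8.1.4]{H1}, and a smooth tensor field $e$ with $e(y_0)=v_2^m$. Put $f_2=ue$. By \eqref{eq:line}, the operator $u\mapsto P(ue)$ has non-zero symbol at $p_2$, so $p_2\in\WF(Pf_2)$.

The set $\WF(\Nc_mf_2)$ is a finite union of rays. Let $G$ be a compactly supported $\Psi$DO that is microlocally the identity near $p_1$, and whose microsupport meets none of these rays other than $\Rb_+p_1$. Put $f_1=-GT\Nc_mf_2$. Then $\WF(f_1)\subset\Rb_+p_1$, and microlocally at $p_1$,
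\[
\Nc_mf_1\equiv\Psi f_1\equiv-\Psi T\Nc_mf_2\equiv-P\Nc_mf_2=-\Nc_mf_2 .
\]
The last equality holds because $\delta\Nc_m=0$. By Lemma \ref{lem:FIO}, $I_m(f_1+f_2)$ is smooth at both points $\kappa(\pm v_1,p_1)$. By the same lemma and \eqref{eq:same}, its wavefront set lies on the rays through these two points. Hence $I_m(f_1+f_2)$ is smooth.

Let $f=\pi_S(f_1+f_2)$. By \eqref{eq:piS}, $I_mf$ is smooth and $f\equiv Pf_1+Pf_2$. Since $f_1$ is smooth at $p_2$, we have $p_2\in\WF(f)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} M.~Ceki\'c and T.~Lefeuvre, \emph{Generic injectivity of the X-ray transform}, arXiv:2107.05119.

\bibitem{Cha} E.~Chappa, \emph{On the characterization of the kernel of the geodesic X-ray transform}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4793--4807.

\bibitem{Chi} H.~Chihara, \emph{Microlocal analysis of double fibration transforms with conjugate points}, arXiv:2412.14520.

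\bibitem{D} J.~J.~Duistermaat, \emph{Fourier Integral Operators}, Birkh\"auser, 1996.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric Asymptotics}, American Mathematical Society, 1977.

\bibitem{HK} S.~Holman and V.~P.~Krishnan, \emph{Ray transform of symmetric tensor fields on Riemannian manifolds with conjugate points}, arXiv:2501.04544.

\bibitem{HMS} S.~Holman, F.~Monard and P.~Stefanov, \emph{The attenuated geodesic X-ray transform}, Inverse Problems \textbf{34} (2018), 064003.

\bibitem{HU} S.~Holman and G.~Uhlmann, \emph{On the microlocal analysis of the geodesic X-ray transform with conjugate points}, J. Differential Geom. \textbf{108} (2018), 459--494.

\bibitem{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{H4} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

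\bibitem{Michel} R.~Michel, \emph{Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques}, Invent. Math. \textbf{65} (1981), 71--83.

\bibitem{MSU} F.~Monard, P.~Stefanov and G.~Uhlmann, \emph{The geodesic ray transform on Riemannian surfaces with conjugate points}, Comm. Math. Phys. \textbf{337} (2015), 1491--1513.

\bibitem{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Tensor tomography on surfaces}, Invent. Math. \textbf{193} (2013), 229--247.

\bibitem{PSUbook} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{PU} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. \textbf{161} (2005), 1093--1110.

\bibitem{Sh} V.~A.~Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, 1994.

\bibitem{SSU} V.~Sharafutdinov, M.~Skokan and G.~Uhlmann, \emph{Regularity of ghosts in tensor tomography}, J. Geom. Anal. \textbf{15} (2005), 499--542.

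\bibitem{So} C.~D.~Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge University Press, 1993.

\bibitem{SU04} P.~Stefanov and G.~Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem{SU12} P.~Stefanov and G.~Uhlmann, \emph{The geodesic X-ray transform with fold caustics}, Anal. PDE \textbf{5} (2012), 219--260.

\bibitem{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. \textbf{194} (2021), 1--95.

\bibitem{Vasy} A.~Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

\end{thebibliography}

\end{document}
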